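# Random sequential adsorption of long rods: vanishing of the jamming coverage and the fragmentation of gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rectangles of length $1$ and width $w$ are dropped on the plane with uniform position and orientation, and each is kept if it is disjoint from those kept before. We prove that the fraction of the plane eventually covered is at most $Cw^{\varepsilon}$, for absolute constants $C,\varepsilon>0$. Decay as a power of the aspect ratio has been predicted since the early 1990s. The same bound holds for stadiums. For needles of zero width, the number density at time $t$ is $O(t^{(1-\varepsilon)/2})$.

The proof follows the fragmentation of the gaps between nearly parallel bodies. In a dense packing these gaps are split almost without waste at most scales. We give a general criterion showing that sequential adsorption cannot do this, and apply it in three geometric situations.

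## 1. Introduction

This article concerns *random sequential adsorption* (RSA) of a centrally symmetric compact convex set $K\subset\mathbb R^2$. A *placement* is a copy of $K$ with centre $z\in\mathbb R^2$ and direction $\varphi\in\mathbb R/\pi\mathbb Z$. Placements arrive as a Poisson process of intensity $m\otimes dt$, where $m=dz\,d\varphi$. An arrival is *accepted* if it is disjoint from all bodies accepted before it. The process is well defined on the whole plane by the usual argument (cf. [Pen01]): from an arrival at time $t$, the expected number of sequences of $k$ successively overlapping arrivals with decreasing times is at most $(Ct)^k/k!$. The *jamming coverage* $\operatorname{cov}(K)$ is the probability that the origin is eventually covered.

The *needle* is the segment $[-\frac12,\frac12]\times\{0\}$. For $0<w\le\frac14$, a *rod of width $w$* is a centrally symmetric compact convex set $K$ that contains the needle and satisfies
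$$[-\tfrac12+w,\tfrac12-w]\times[-\tfrac w2,\tfrac w2]\subset K\subset[-\tfrac12,\tfrac12]\times[-\tfrac w2,\tfrac w2].$$
The standard examples are the rectangle and the stadium, or discorectangle.

Randomly oriented rectangles were simulated by Vigil and Ziff [VZ89], and needles by Sherwood [She90] and by Ziff and Vigil [ZV90]. Viot, Tarjus, Ricci and Talbot [VTRT92] predicted that the jamming coverage of elongated bodies vanishes as a power of the aspect ratio; see the survey [LT19, Section 3.1.1].

Excluded area alone does not explain this. Late rods form stacks of nearly parallel bodies, and such stacks could fill a positive fraction of the plane. Indeed, for horizontal and vertical rods on the square lattice, simulations give a limiting coverage near $0.66$ [LT19, Section 3.1.2]. The rigorous theory of continuum RSA provides laws of large numbers and central limit theorems for a fixed shape [Pen01, PY02, SPY07]. To our knowledge, it was not known that the coverage of long rods tends to zero at all.

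**Theorem 1.1.** *There are absolute constants $C,\varepsilon>0$ such that every rod $K$ of width $w$ satisfies*
$$\operatorname{cov}(K)\le Cw^{\varepsilon}.$$

Every disc of radius $1$ eventually meets a rod, so $\operatorname{cov}(K)\ge cw$. The coverage therefore lies between two powers of the aspect ratio.

For needles there is no jamming. Let $\varrho(t)$ be the mean number of needles per unit area accepted by time $t$. Hammersley's bound on increasing sequences [Ham72] gives $\varrho(t)=O(\sqrt t)$, and it applies to any way of selecting disjoint needles. The sequential rule loses a power.

**Theorem 1.2.** *There are $C,\varepsilon>0$ such that $\varrho(t)\le Ct^{(1-\varepsilon)/2}$ for all $t\ge1$.*

Our $\varepsilon$ is very small, and we do not identify the true exponents. The prediction of [VTRT92] also includes ellipses. These are not covered here, because Section 5 uses the parallel sides of a rod.

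### Fragmentation of gaps

Tarjus and Viot [TV91] proposed the following picture. Suppose that all needles in a stack have their ends on the same two parallel lines. A gap is then described by its widths $(h_1,h_2)$ at the two ends. At a rate proportional to $h_1h_2$, it splits into $(Uh_1,Vh_2)$ and $((1-U)h_1,(1-V)h_2)$, with $U,V$ independent and uniform. This leads to the prediction $\varrho(t)\approx t^{\sqrt2-1}$. The exponent is below $\frac12$ because a split reduces $\sum\sqrt{h_1h_2}$ unless $U=V$.

In the real process the gaps are not autonomous. Bodies are staggered, and they can enter the end of another stack. The tips of other bodies can form notches which steer new arrivals towards $U=V$. Moreover, a notch with an arbitrarily small filling rate still counts at jamming.

We argue by contradiction. A nearly maximal packing contains a monotone sequence of points of nearly full dimension. Such a sequence is almost linear at most scales, by an argument of the kind known as coarse differentiation [EFW12] (see also [Jon90]). Linearity means that many wasteful placements were never accepted, although they were available. Section 3 shows that this is very unlikely. In Section 4 we deduce that a dense packing contains a stack with aligned ends, which is enough for needles. In Section 5 we show that part of such a stack lies between two straight walls, and that this too is impossible.

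## 2. Formalism

Throughout, $w$ is sufficiently small, and $K$ is either a rod of width $w$ or the needle. For the needle, $w$ is a free parameter. Constants $C,c>0$ do not depend on $w$ or $K$. An event holds *with high probability* (w.h.p.) if it fails with probability at most $Cw^2$.

The *axis* of a placement is its copy of the needle. Every point of a placement is within $w/2$ of its axis. Let $\mathcal A_t$ be the set of placements *available* at time $t$, meaning disjoint from all bodies accepted strictly before $t$. This set is predictable and decreases in $t$. Put $T=w^{-20}$. A body accepted by time $T$ is called *early*, and so is its axis.

We use the scales
$$\theta_j=w^{j\gamma}\quad(1\le j\le 7),\qquad \nu=w^{10\varepsilon},$$
where, with $\delta(\cdot)\in(0,1)$ given by Proposition 3.1,
$$\gamma=\min\{1/300,\ \delta(1/4)/200\},\qquad \varepsilon=\gamma\,\delta(\gamma/2)/1000. \tag{2.1}$$

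A *frame* is a coordinate system obtained by rotating the standard one by a multiple of $w^{10}$, and then moving the origin by a vector of $w^{10}\mathbb Z^2$ of length at most $5$. There are $O(w^{-30})$ frames. In a frame we identify non-vertical lines with affine functions, and measure distances between them by $\|\ell\|=\max_{|x|\le5}|\ell(x)|$. If two lines do not cross over $[-\frac25,\frac25]$, then
$$\|\ell-\ell'\|\le C|\ell(0)-\ell'(0)|. \tag{2.2}$$
The *line* of a body is the line containing its axis. The *span* of a segment is its projection on the $x$-axis, and the span of a body is that of its axis. The *offset* of a body is the midpoint of its span. If its line has norm $O(\theta_1)$, its span has length $1-O(\theta_2)$.

**Definition 2.1.** Fix a large absolute constant $C_*$. A family of accepted bodies is *thin* if the following holds in every frame. For every $\|\ell\|\le1$ and $r\in[\theta_7,1]$, at most $C_*r/w$ members have offset in $[-\frac1{20},\frac1{20}]$ and line within $r$ of $\ell$.

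**Definition 2.2.** Given a frame and a line $\ell_*$ with $\|\ell_*\|\le2\theta_1$, consider all accepted bodies whose span contains $0$ and whose line is within $100\theta_5$ of $\ell_*$. Those with line within $\theta_5$ of $\ell_*$ are called *central*. The bodies form an *aligned stack* if all their offsets lie in $[-2\nu,2\nu]$ and at least $\theta_5w^{-1+2\varepsilon}$ of them are central.

The next two propositions are proved in Sections 4 and 5.

**Proposition 2.3.** *W.h.p., for every thin family $\mathcal N$ of at least $w^{-1+\varepsilon}$ accepted bodies centred in the unit disc, there is an aligned stack with at least $\theta_5w^{-1+2\varepsilon}$ central bodies in $\mathcal N$.*

**Proposition 2.4.** *If $K$ is a rod, then w.h.p. there is no aligned stack.*

*Proof of Theorem 1.1.* The family of all accepted rods is thin, because the rods counted in Definition 2.1 meet $\{x=0\}$ in disjoint intervals of length at least $w$. By the two propositions, w.h.p. fewer than $w^{-1+\varepsilon}$ accepted rods are centred in the unit disc. Their number is always at most $C/w$, so its expectation is at most $Cw^{-1+\varepsilon}$. Each rod has area at most $w$, and the process is translation invariant. ∎

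*Proof of Theorem 1.2.* Take $t$ large and $w=t^{-1/2}$. Consider the arrivals by time $t$ with line within $r$ of a given line, and offset in a given subinterval of $[-\frac1{20},\frac1{20}]$ of length $b$. Their heights at $x=\pm\frac14$ are dominated by a homogeneous Poisson process on a square, of total mean $\mu=Cbr^2t$. Disjoint needles give an increasing sequence in this square. An increasing sequence of length $k\ge10\sqrt\mu$ exists with probability at most $\mu^k/(k!)^2\le e^{-k}$.

Take a union bound over frames, dyadic $r$ and a $w$-net of lines. With $b=\frac1{10}$, it shows that the needles accepted by time $t$ form a thin family w.h.p. With $b=4\nu$, it shows that w.h.p. at most $C\theta_5w^{-1+5\varepsilon}$ of them belong to any aligned stack. By Proposition 2.3, w.h.p. fewer than $w^{-1+\varepsilon}=t^{(1-\varepsilon)/2}$ of them are centred in the unit disc. Their number is dominated by a Poisson variable of mean $O(t)$, so the exceptional event, of probability $O(1/t)$, contributes $O(1)$ to the expectation. ∎

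## 3. Chains and traps

This section contains the probabilistic part of the proof and uses no geometry of $K$. Put $\beta=10^{-3}$. Let $C_0$ be a large absolute constant, and let $M$ be a large power of two.

A *$(\kappa,\delta)$-chain* is a sequence $p_i=(X_i,Y_i)\in[-1,1]^2$, $0\le i\le n$, where $n\ge w^{-\kappa}$ is a power of two, such that for some $u\ge w^2$,
$$X_{i+1}-X_i\ge u,\qquad Y_{i+1}-Y_i\ge u,\qquad \max\{X_n-X_0,\,Y_n-Y_0\}\le n^{1+\delta}u .$$

A *filling* of the chain assigns to each index interval $I\subset[0,n]$ a set $\mathcal G(I)$ of early bodies centred within distance $10$ of the origin. We require that $\mathcal G(I)$ increase with $I$. We also require that, among any non-overlapping intervals of length at least $n^{1/3}$, a given body belong to $\mathcal G(I)$ for at most three. Let $\tau(I)$ be the earliest acceptance time in $\mathcal G(I)$, with $\tau(I)=T$ if this set is empty. Let $I^+$ be $I$ extended by $20|I|$ on each side, within $[0,n]$.

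A *straight block* consists of consecutive intervals $I_1,\dots,I_M$ of a common length $L\ge n^{1/3}$, starting at some $i_0$, and numbers $x_0,y_0$ and $\xi,\zeta>0$ such that
$$\Big|X_i-x_0-\xi\frac{i-i_0}L\Big|\le\beta\xi,\qquad \Big|Y_i-y_0-\zeta\frac{i-i_0}L\Big|\le\beta\zeta\qquad(i_0\le i\le i_0+ML).$$
Its $j$th *cell* is the pair $(I_j,R_j)$, where $R_j=[x_0+(j-1)\xi,x_0+j\xi]\times[y_0+(j-1)\zeta,y_0+j\zeta]$. The cell is *interior* if $200<j\le M-200$.

A *trap* assigns deterministically to each axis-parallel rectangle $R$ a bounded Borel set $\mathcal F(R)$ of placements and countably many *moves*. A move is a Borel map $\Phi$ from a set of placements into $\mathcal F(R)$. We require two properties.

* **(T1)** For each $R$ and each Borel set $S$, $\sum_\Phi m(\Phi^{-1}S)\le C_0\,m(S)$.
* **(T2)** There are a function $h$ on placements and a form $\lambda(X,Y)=aX+(1-a)Y$ with $a\in[0,1]$, both independent of $R$, such that $h(\mathcal F(R))\subset\lambda(100R)$. Here $100R$ is the concentric dilate of $R$.

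A chain with a filling *escapes* a trap if every straight block has the following two properties.

* **(E1)** For every interior cell $(I,R)$, no early body lies in $\mathcal F(R)$.
* **(E2)** For all but at most $100$ interior cells $(I,R)$, either some move of $R$ sends the earliest body of $\mathcal G(I)$ into $\mathcal A_{\tau(I^+)}$, or $\mathcal G(I)$ is empty and $m(\mathcal F(R)\cap\mathcal A_{\tau(I^+)})\ge w^{15}$.

**Proposition 3.1.** *For each $\kappa>0$ there are $M$ and $\delta=\delta(\kappa)\in(0,1)$ with the following property. Given a deterministic list of at most $w^{-100}$ traps, w.h.p. no $(\kappa,\delta)$-chain, with any filling, escapes a trap in the list.*

When constructing traps, we put $\mathcal F(R)=\emptyset$ for any $R$ at which the construction would violate (T1) or (T2). So these conditions need only be checked for cells that actually occur. We also use a standard fact: if $m(\mathcal T)\le C\,m(\mathcal F')$ and $0<m(\mathcal F')<\infty$, there is a Borel map $\Phi:\mathcal T\to\mathcal F'$ with $m(\Phi^{-1}S)\le C\,m(S)$ for all $S$.

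### 3.1. Choice of a scale

**Lemma 3.2.** *Given $\kappa$, there is $\Lambda\ge1$ such that for every $M$ there is $\delta\in(0,1)$ with the following property. For every $(\kappa,\delta)$-chain and filling with $\tau\ge w^2$, there is a power of two $L\in[n^{1/3},n^{1/2}]$ as follows. Cut $[0,n]$ into $N=n/(ML)$ equal intervals $B_j$, and let $\Delta_j$ denote the increment of a coordinate over $B_j$.*

1. *On at least $0.9N$ of the $B_j$, each coordinate stays within $\beta\Delta_j/(2M)$ of its linear interpolation.*
2. *For each coordinate, $\sum_j|\log(\Delta_{j+1}/\Delta_j)|\le CN$, with $C$ absolute.*
3. *At least $0.9MN$ of the dyadic intervals $I$ of length $L$ satisfy $\tau(I)\le\Lambda\tau(I^+)$.*

*Proof.* Write $n=2^r$ and $L=2^k$. We show that each property fails for at most a quarter of the $k\in[r/3,r/2]$.

Fix a coordinate. Let $a_k$ be the mean of $\log(2^{-k}\times\text{increment})$ over the dyadic intervals of length $2^k$. For a dyadic interval, let $q\ge1$ be the ratio of the increments over its two halves. Then $a_{k+1}-a_k$ is the mean of $\log\frac{1+q}{2\sqrt q}\ge0$ over the intervals of length $2^{k+1}$. The definition of a chain gives
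$$\sum_k(a_{k+1}-a_k)\le\delta\log n. \tag{3.1}$$

Choose a depth $d$ and $\beta_1>0$ with $2^{-d}\le\beta/(8M)$ and $(1+\beta_1)^d\le1+\beta/(8M)$. An interval $B_j$ has the property in (1) unless, in some coordinate, one of its dyadic subintervals down to depth $d$ has $q>1+\beta_1$. By (3.1), the proportion of such $B_j$, summed over $k$, is at most $C(M)\delta r$. This settles (1) for small $\delta$.

Let $v_k$ be $2^k/n$ times the sum of the absolute log-ratios of the increments over adjacent dyadic intervals of length $2^k$. Let $s_k$ be the mean of $\log q$ over intervals of length $2^{k+1}$. Comparing intervals with their parents gives $v_k\le\frac12v_{k+1}+\frac32s_k$. Since $\log q\le2\log\frac{1+q}{2\sqrt q}+2\log2$, (3.1) gives $\sum s_k\le4r$. Hence $\sum v_k\le12r$, which settles (2).

Finally, let $f(i,k)=\log\tau([i-2^k,i+2^k]\cap[0,n])$. This is non-increasing in $k$ and has range of length at most $22\log(1/w)$. If $|I|=2^k$ and $\tau(I)>\Lambda\tau(I^+)$, then $f(i,k-2)-f(i,k+5)>\log\Lambda$ for every $i$ in the middle half of $I$. So the proportion of such $I$, summed over $k$, is at most $C\log(1/w)/\log\Lambda\le Cr/(\kappa\log\Lambda)$. This settles (3) for large $\Lambda$. ∎

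### 3.2. Counting blocks

For each coordinate and each $j$, put $e_j=\lfloor\log_2\Delta_j\rfloor$. Round the values at the two ends of $B_j$ to multiples of $2^{e_j}\beta/(100M)$. If $B_j$ satisfies Lemma 3.2(1), the rounded values make it a straight block. The *code* of the chain is the list of all rounded values, together with the set of these $j$.

**Lemma 3.3.** *For given $n$ and $L$, and $M$ larger than an absolute constant, there are at most $w^{-C}M^{3N}$ codes.*

*Proof.* Consider one coordinate. There are at most $w^{-C}$ choices for $e_1$ and the first rounded value. By Lemma 3.2(2), $\sum|e_{j+1}-e_j|\le CN$, so there are at most $C^N$ choices for the other $e_j$. The right value of $B_j$ has at most $CM$ possibilities given its left value. The left value of $B_{j+1}$ has at most $4\cdot2^{|e_{j+1}-e_j|}$ possibilities given the right value of $B_j$. Both coordinates and the subset together give at most $w^{-C}(CM^2)^N$ codes. ∎

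### 3.3. Proof of Proposition 3.1

For predictable sets of placements $S_t$ of bounded measure, let $Z$ count the arrivals $(x,t)$ with $t\le T$ and $x\in S_t$, and let $V=\int_0^Tm(S_t)\,dt$. The exponential martingales of the Poisson process give
$$\mathbb P(Z=0,\ V>v)\le e^{-v},\qquad \mathbb P(Z\ge z,\ V\le v)\le e^{-z+(e-1)v}. \tag{3.2}$$

Fix a trap and a code. Let $\mathcal F$ be the union of the sets $\mathcal F(R)$ over the interior cells of the straight blocks of the code. By (T2), a placement lies in at most $101$ of these sets. Put $C_1=101C_0$.

Let $(Z,V)$ correspond to $S_t=\mathcal F\cap\mathcal A_t$. Let $(Z',V')$ correspond to the set of placements that some move of one of these cells sends into $\mathcal A_{t/\Lambda}$. By (T1),
$$V'\le C_1\int_0^Tm(\mathcal F\cap\mathcal A_{t/\Lambda})\,dt\le C_1\Lambda V.$$
Put $v=MN/(20C_1\Lambda)$. By (3.2), the event
$$\{Z=0,\ V>v\}\cup\{Z'\ge MN/5,\ V\le v\} \tag{3.3}$$
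has probability at most $e^{-v}+e^{-MN/10}\le2e^{-v}$. Choose $M$ so large that $v\ge4N\log M$, and then take $\delta$ from Lemma 3.2. We have $N\ge w^{-\kappa/2}/M$ and $n\le2w^{-2}$. So by Lemma 3.3, w.h.p. (3.3) occurs for no trap in the list and no code. Also, w.h.p. nothing arrives within distance $10$ of the origin before time $w^2$.

Suppose that on these events some chain escapes a trap, and take its code. By (E1), $Z=0$, and hence $V\le v$. At least $0.9N(M-500)-0.1MN\ge0.6MN$ interior cells satisfy both the alternative in (E2) and $\tau(I)\le\Lambda\tau(I^+)$.

If one of them had $\mathcal G(I)=\emptyset$, then $\tau(I^+)\ge T/\Lambda$, and $V\ge w^{15}T/\Lambda>n\ge v$. So each of these cells has an earliest body, which a move sends into $\mathcal A_{\tau(I^+)}\subset\mathcal A_{\tau(I)/\Lambda}$. These bodies are counted by $Z'$, and each serves at most three cells. Thus $Z'\ge MN/5$ and (3.3) occurs, a contradiction. ∎

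## 4. Alignment

We regard a line $\ell$ as the point $(\ell(-\frac12),\ell(\frac12))$. Given a rectangle $R$, let $\ell_R$ be the line corresponding to its centre. Let $g$ be the affine function whose values at $-\frac12$ and $\frac12$ are the two side lengths of $R$. Where $g(x)>0$, the *level* of the point $(x,y)$ is $(y-\ell_R(x))/g(x)$. The level is monotone along any line.

If $(I,R)$ is a cell of a straight block, each line of the block has level within $\beta$ of a constant over $[-\frac12,\frac12]$. These constants are spaced $1/L$ apart. They fill $[-0.5,0.5]$ for indices in $I$, and $[-20.5,20.5]$ for indices in $I^+$. Sets of placements whose lines have level in $[-50,50]$ at $x=0$ satisfy (T2), with $h$ the height at $0$.

**Lemma 4.1.** *Let $f,g$ be affine, $g>0$ on $[a,b]$, and $0<e\le(b-a)/2$.*

1. *If $g>0$ on $[a,b+e]$ and $|f|\le g$ at $a$ and $b$, then $|f|\le4g$ on $[a,b+e/2]$.*
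2. *If $f>0$ on $[a,b+e]$ and the values of $f/g$ at $a$ and $b$ agree to within one percent, then $g>0$ on $[a,b+0.9e]$.*

*Proof.* At $x=b+t(b-a)$ we have $g(x)=(1+t)g(b)-tg(a)$. In (1), positivity at parameter $2t$ gives $tg(a)\le(\frac12+t)g(b)$. As $t\le\frac14$, this yields $g(x)\ge g(b)/2$ and $|f(x)|\le2g(b)$. In (2), with $t=e/(b-a)$, we have $g(b)/g(a)>0.99t/(1+t)\ge0.9t/(1+0.9t)$. ∎

### 4.1. Lanes

A line $\ell$ is a *$\theta$-lane* over an interval $H$ if no early axis contains, over $H$, both a point above $\ell+\theta$ and a point below $\ell-\theta$. We show that there cannot be many lanes over an interval longer than a body.

**Proposition 4.2.** *Let $D\in\{\frac1{100},\frac\nu{10}\}$ and $H=[-\frac12-D,\frac12+D]$. W.h.p. there are no frame, number $u\ge w^{1/2}$ and lines $\ell_0,\dots,\ell_n$ of norm at most $10\theta_1$ with all of the following properties.*

1. *The lines form a $(\gamma/2,\delta(\gamma/2))$-chain, they are $(u/10)$-lanes over $H$, and $\ell_{i+1}-\ell_i\ge u$ on $H$.*
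2. *If $D=\nu/10$, the following holds for accepted bodies with line within $\|\ell_n-\ell_0\|/\nu^2$ of $\ell_0$. Any such body whose span overlaps $H$ by at least $\nu/100$ has offset in $[-\frac15,\frac15]$. Any such body whose span overlaps the span of one of the former by at least $\nu/100$ has offset in $[-\frac13,\frac13]$.*

*Proof.* We construct a trap, depending only on the frame and $D$, which any such chain escapes. Put $\eta=\|\ell_n-\ell_0\|$. Let $H_0\subset H_1$ be $[-\frac12,\frac12]$ extended on both sides by $D/8$ and $D/4$ respectively. Let $\mathcal G([i,j])$ consist of the early bodies whose axis meets the region between $\ell_i$ and $\ell_j$ over $H_0$. The lane property makes this a filling.

*Step 1: levels of early axes.* Let $(I,R)$ be an interior cell of a straight block. Apply Lemma 4.1(2) to the difference of the extreme lines of the block. It shows that $g>0$ up to distance $D/2$ beyond $\pm\frac12$. By Lemma 4.1(1), the lanes of the block have levels within $4\beta$ of their constants over $H_1$. There $g\ge cLu$, which is much larger than $u$ and $w$. Consequently:

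(†) An early axis with a point over $H_1$ at level in $[-100,100]$ varies in level by at most $10\beta$ over $H_1$.

In particular, a body of $\mathcal G(I)$ has level in $[-0.6,0.6]$ over $H_1$, and its span overlaps $H_1$ by at least $D/8$.

*Step 2: the trap.* For an offset $d$, put $[a_d,b_d]=[-\frac12,\frac12]\cap[d-\frac12,d+\frac12]$. For a set $S\subset[-\frac25,\frac25]$ of offsets, define the following sets of placements with offset $d\in S$.

* $\mathcal T(S)$: the line has level in $[-1,1]$ at $a_d$ and at $b_d$.
* $\mathcal F^\pm(S)$: the line has level within $0.1$ of $\pm8$ at $a_d$, and within $0.1$ of $\pm9$ at $b_d$.

Each has measure comparable to $\int_Sg(a_d)g(b_d)\,dd$. By (†), no early body lies in any $\mathcal F^\pm(S)$. The set $\mathcal F(R)$ will be a union of such sets, so (E1) holds.

Put $\mathcal F_0=\mathcal F^+([-D/20,D/20])$. It has measure at least $cDg(-\frac12)g(\frac12)\ge w^{15}$. By Lemma 4.1(1), its axes have levels in $[6,11]$. Any early body meeting one of its placements therefore belongs to $\mathcal G(I^+)$. Hence $\mathcal F_0\subset\mathcal A_{\tau(I^+)}$. This gives (E2) when $\mathcal G(I)$ is empty.

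If $D=\frac1{100}$, then $g$ is comparable to $g(0)$ on $H_1$. By Step 1, the bodies of $\mathcal G(I)$ have bounded offset and line within $Cg(0)$ of $\ell_R$. All such placements form a set of measure at most $Cm(\mathcal F_0)$. Take $\mathcal F(R)=\mathcal F_0$, with one move from this set into $\mathcal F_0$. Then (E2) holds for every interior cell, and this case is complete.

Now let $D=\nu/10$. We use one move from $\mathcal T([-D,D])$ into $\mathcal F_0$. For each $\Delta=2^jD\le\frac15$ with $j\ge0$, and each sign $\sigma$, we also use two moves
$$\mathcal T(\sigma(\Delta,2\Delta])\longrightarrow\mathcal F^\pm(\sigma[\Delta/40,\Delta/20]). \tag{4.1}$$
Let $\mathcal F(R)$ be the union of the target sets. In each move the two sets have comparable measures, because $g$ is affine and positive up to distance $D/2$ beyond $\pm\frac12$. The target sets have bounded overlap. So (T1) holds.

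*Step 3: protruding bodies.* Let $A$ be the earliest body of $\mathcal G(I)$, with offset $d$. By Step 1 its line is within $C\eta/\nu$ of $\ell_0$, so hypothesis (2) gives $|d|\le\frac15$. Its span covers $[a_d,b_d]$ up to $O(\theta_2)$, a distance over which its level changes by $o(1)$. Hence $A\in\mathcal T(\{d\})$. If $|d|\le D$, a move sends $A$ into $\mathcal F_0$, as required.

Suppose $d>D$; the case $d<-D$ is symmetric. Among the earliest bodies of the interior cells of the block, let $A'$ have the largest offset. Discard the cells at distance less than $15$ from the cell of $A'$. Both signs together discard at most $58$ cells. Assume that the cell of $A'$ lies above that of $A$; otherwise use $\mathcal F^-$ in place of $\mathcal F^+$. Choose $\Delta$ with $d\in(\Delta,2\Delta]$. It remains to show that
$$\mathcal F^+([\Delta/40,\Delta/20])\subset\mathcal A_{\tau(I^+)}.$$

The spans of $A$ and $A'$ both contain $[0,\frac12+0.9\Delta]$, and their axes are disjoint. By (†) and Lemma 4.1(2), $g>0$ on $[0,\frac12+\frac\Delta2]$. By Lemma 4.1(1), over $[0,\frac12+\frac\Delta4]$ the level of $A$ is below $1$ and that of $A'$ is above $14$. The axes in our target set have levels in $[6,11]$.

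Suppose that an early body $E$ meets a placement in the target set. Then its axis has a point $q$ at level in $[5,12]$, with abscissa in $[-\frac12,\frac12+\frac\Delta{10}]$. We claim that $E\in\mathcal G(I^+)$. This is clear if the abscissa is at most $\frac12$.

Otherwise $q$ lies between the axes of $A$ and $A'$. The axis of $E$ continues from $q$ for length at least $\frac12$ in some direction, and it crosses neither of them. So it stays between them over an $x$-interval of length at least $\Delta/2$. Its line is therefore within $C\eta/\nu$ of $\ell_0$, and by (2) its offset is at most $\frac13$. Thus $E$ lies between $A$ and $A'$ over all of $[0,\frac12]$. By (†) and Lemma 4.1(1), its level at $x=0$ is within $40\beta$ of its level at $q$. So $E\in\mathcal G(I^+)$, as claimed.

This proves (E2), and Proposition 3.1 completes the proof. ∎

### 4.2. Bridges

Staggered bodies create lanes. A *bridge of precision $\theta$* along a line $\ell$ is a pair $(P,Q)$ of segments, with lines within $\theta$ of $\ell$, such that:

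* $Q$ is the axis of an accepted body;
* $P$ contains the axis of an accepted body, no other early axis meets its relative interior, and its span contains $0$;
* the two spans overlap by at least $\nu^2$, or an endpoint of $P$ lies on $Q$.

Its *length* is the length of the union of the two spans, which will always be less than $3$.

The line $\ell$ is then a $(4\theta/\nu^2)$-lane over any compact interval interior to this union. Indeed, an axis violating the lane property traverses the strip $|y-\ell(x)|\le\theta$ over an $x$-interval of length less than $\nu^2$. If the spans overlap by $\nu^2$, this interval is interior to one of them, and the axis crosses $P$ or $Q$. Otherwise $P\cup Q$ is connected, and the axis meets $Q$ or the relative interior of $P$.

**Lemma 4.3.** *W.h.p. the following holds in every frame, for $j\in\{1,3,5\}$. Let $\mathcal L$ be a thin family with offsets in $[-\frac1{20},\frac1{20}]$, whose lines have norm at most $3\theta_1$ and are within $2\theta_j$ of one another. Suppose that along the line of each $A\in\mathcal L$ there is a bridge $(P,Q)$ of precision $\theta_{j+1}$, and that one of the following holds for all $A$.*

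* *(a) $P$ is an axis, and the length is at least $1.1$.*
* *(b) $j=3$, $P$ is the axis of $A$, and the length is at least $1+\nu/2$. Moreover, along the line of $A$ there is no bridge of precision $\theta_2$ as in (a).*
* *(c) The length is at least $1.1$, and the lines of $\mathcal L$ are pairwise disjoint over the $\nu$-neighbourhood of the span of $P$.*

*Then $|\mathcal L|<\theta_jw^{-1+3\varepsilon}$.*

*Proof.* Suppose not. Put $\theta=\theta_{j+1}$ and $h=\theta/\nu^6$. By thinness we can select $cw^{3\varepsilon}\theta_j/h$ members whose heights at $0$ are $h$-separated. By pigeonholing, keep a fraction $c\nu^{12}$ of them for which corresponding endpoints of the spans of $P$ and $Q$ agree to within $\nu^3$. We can then retain $n+1$ members, where $n\ge w^{-\gamma+200\varepsilon}$ is a power of two.

Let $f$ be the difference of the lines of two of them, with $f(0)\ge h$. By (2.2), $f\ge h/2$ within $\nu^3$ of $0$. In cases (a) and (b) the segments $P$ are disjoint, so $f\ge-2\theta$ on their common span. In case (c), $f>0$ on the $\nu$-neighbourhood of that span. In every case, $f\ge-2\theta$ on an interval that overlaps the common span of the $Q$'s by at least $\nu^2/2$.

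The two axes $Q$ do not cross. If they were equal or in the reverse order, then $|f|\le2\theta$ on this overlap. This would force $f(0)\le C\theta/\nu^2<h$. So $f\ge-2\theta$ on the common span of the $Q$'s as well.

We have found an interval on which $f\ge-2\theta$, and which agrees with the union of the spans of each bridge up to $\nu^3$ at either end. Remove $\nu/10$ from both of its ends. On what remains, $f\ge c\nu h\ge u:=\nu^2h$, and the lines are $(u/10)$-lanes. Translate the frame to the midpoint of this interval. It then contains $H$, with $D=\frac1{100}$ in cases (a) and (c), and $D=\nu/10$ in case (b). The total spread of the lines is at most $C\theta_j\le uw^{-\gamma}\le un^{1+\delta(\gamma/2)}$, by (2.1). So hypothesis (1) of Proposition 4.2 holds.

In case (b) we check hypothesis (2). The bodies concerned there, and the $P,Q$ belonging to $\ell_0$, have lines within $\theta_2$ of $\ell_0$. Suppose two of these bodies overlap by $\nu^2$ and one has the old origin in its span. By the last assumption in (b), their offsets differ by at most $0.101$. So $P$ and $Q$ have new offsets at most $0.051$ in absolute value. A body overlapping $H$ by $\nu/100$ overlaps $P$ or $Q$ by $\nu^2$, so its offset is at most $0.152$ in absolute value. Its span contains the old origin, so a body overlapping it has offset at most $0.253$ in absolute value.

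In every case this contradicts Proposition 4.2. ∎

### 4.3. Proof of Proposition 2.3

A fixed fraction of $\mathcal N$ have centres and directions within $10^{-3}$ of one another. By (2.2) and pigeonholing, there is a frame in which $c\theta_1w^{-1+\varepsilon}$ of them have lines of norm at most $\theta_1$ and offsets in $[-\frac1{100},\frac1{100}]$.

Discard those with a bridge of precision $\theta_2$ as in Lemma 4.3(a). By that lemma they are a vanishing fraction. Among the rest, choose $c\theta_3w^{-1+\varepsilon}$ with lines within $\theta_3$ of one another. Discard those with a bridge of precision $\theta_4$ as in Lemma 4.3(b), again a vanishing fraction. Among the rest, choose $c\theta_5w^{-1+\varepsilon}$ with lines within $\theta_5/2$ of one another.

Let $A$ be one of them, with line $\ell_*$. Consider an accepted body with line within $\theta_4$ of $\ell_*$, whose span overlaps that of $A$ by $\nu^2$. Its offset is within $\nu$ of that of $A$, since otherwise $A$ would have been discarded. Translating the frame to the offset of $A$, up to $w^{10}$, gives the required aligned stack. ∎

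## 5. Walls

In this section $K$ is a rod. We suppose that there is an aligned stack, and derive a contradiction outside the exceptional events of Lemma 4.3 and Proposition 3.1. Put
$$J=[-\tfrac12-10\nu,\tfrac12+10\nu],\qquad J'=[-\tfrac12-11\nu,\tfrac12+11\nu].$$

Number the lines $\ell_i$ of the stack from bottom to top. Consecutive lines differ by at least $w$ over $[-\frac12+3\nu,\frac12-3\nu]$. Call the $i$th body *regular* if it is central and $|\ell_j(0)-\ell_i(0)|\le w^{1-3\varepsilon}|j-i|$ for all $j$. By the discrete Hardy–Littlewood maximal inequality, at most $C\theta_5w^{-1+3\varepsilon}$ central bodies are not regular. For regular $i$ and all $j$, (2.2) and $\nu w^{-3\varepsilon}=o(1)$ give
$$\tfrac w2|j-i|\le|\ell_j-\ell_i|\le Cw^{1-3\varepsilon}|j-i|\quad\text{on }J'. \tag{5.1}$$

Extend the axis of a regular body $A$ in each direction until it meets another early axis or reaches the end of $J$. Call the result the *free segment* $F(A)$. The bodies met, when they exist, are the *walls* $W^-(A)$ and $W^+(A)$. By (5.1), no wall belongs to the stack.

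Call a regular body $A$ *good* if there is no early body outside the stack, with line within $\theta_6$ of that of $A$, which is a wall of $A$ or whose span overlaps that of $F(A)$ by at least $\nu$. The span of such a body could not contain $0$. Together with $F(A)$ it would therefore form a bridge as in Lemma 4.3(c). So there are at least $\frac12\theta_5w^{-1+2\varepsilon}$ good bodies. The walls of a good body make an angle at least $c\theta_6$ with it.

**Lemma 5.1.** *The regular bodies with a given right wall are consecutive among the regular bodies. The same holds for left walls.*

*Proof.* Let $W^+(A)=W^+(A'')=E$, and let $A'$ lie between $A$ and $A''$. The axis of $E$ crosses the line of $A'$ over $J$, so $W^+(A')$ exists. Suppose it is not $E$. Then its axis has a point inside the region bounded by $F(A)$, $F(A'')$, the axis of $E$ and $\{x=-\frac14\}$. This region has diameter less than $1$, and the axis can leave it only through the vertical side. So the axis lies between those of $A$ and $A''$ over $[-\frac14,\frac14]$. This makes $W^+(A')$ a body of the stack, which is impossible. ∎

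### 5.1. There are few walls

Many different walls would form a jagged boundary at the end of the stack. We exclude this by sliding bodies along their own axes.

**Proposition 5.2.** *W.h.p., in every aligned stack, the good bodies have at most $\theta_7/w$ distinct right walls, and at most $\theta_7/w$ distinct left walls.*

*Proof.* Suppose there are more right walls; the left side is symmetric. For each such wall $E$, choose a good $A$ with $W^+(A)=E$, and let $p$ be the point where $F(A)$ meets the axis of $E$. By pigeonholing, keep $c\theta_7^5/w$ of these triples such that:

* the lines of the $A$'s agree to within $\theta_7$;
* the centres and directions of the $E$'s agree to within $\theta_7$;
* each axis $E$ extends from $p$ for length at least $\frac12$ on the same side of the line of $A$, say above it.

Number the triples from bottom to top and keep every tenth. The angles are at least $c\theta_6$, so all intersections of a line $A_i$ with a line $E_j$ lie within $C\theta_1$ of one another, over $J'$.

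*Step 1: a chain.* Let $i<j$. The axis of $E_i$ crosses the line of $A_j$, necessarily beyond $p_j$. So $p_j$ lies on the side of the line of $E_i$ that faces the middle of the stack. Its distance from that line is at least $w/2$. Otherwise, being at least $5w$ above the line of $A_i$, it would lie in the rectangular part of $E_i$, although it belongs to $E_j$.

The upper parts of the axes $E_i$ are disjoint, so they are also ordered by their index. Hence both families of lines have total variation $O(\theta_7)$ along the index, each measured in a frame adapted to that family. Let $n\in[w^{-1/4},2w^{-1/4}]$ be a power of two. There are $n+1$ consecutive triples, renumbered from $0$, over which both families vary by at most $\eta=Cnw/\theta_7^4$.

Let $X$ and $Y$ be the signed distances to the lines of $E_0$ and $A_0$. We round their coefficients to multiples of $w^{10}$, which leaves $O(w^{-40})$ possibilities. Choose the signs so that $X$ increases towards the middle of the stack and $Y$ increases upwards. The region $\Omega=\{|X|,|Y|\le C\eta\}$ contains all the $p_i$ and has diameter $O(\eta/\theta_6)$. In $\Omega$, $X$ is constant along each line $E_i$, and $Y$ is constant along each line $A_i$, up to an error $O(\eta^2/\theta_6)\le w^{5/4}$.

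So the coordinates $(X_i,Y_i)$ of the $p_i$ have increments at least $w/3$, and total increase at most $Cnw^{1-28\gamma}$. By (2.1) they form a $(\frac14,\delta(\frac14))$-chain.

*Step 2: the filling.* In $\Omega$, the segment $F(A_i)$ and the upper part of the axis $E_i$ together form the boundary of the quadrant $\{X\ge X_i,\ Y\ge Y_i\}$, up to the error $w^{5/4}$. No early axis crosses this curve. Let $\mathcal G([i,j])$ consist of the early bodies whose axis meets $[X_i,X_j]\times[Y_i,Y_j]$. This is a filling, and $\mathcal G([i,j])$ contains $E_i$.

Given an interior cell $(I,R)$, rescale $(X,Y)$ to coordinates $(U,V)$ in which $R=[-\frac12,\frac12]^2$. The corners of the quadrants then lie within $\beta$ of diagonal points spaced $1/L$ apart. Consequently:

(‡) On the part of an early axis inside $[-100,100]^2$, the function $\min(U,V)$ varies by at most $3\beta$.

*Step 3: the trap.* Let $\mathcal F(R)$ consist of the placements whose axis has an endpoint in $[-10,10]^2$, and on whose axis $\min(U,V)$ varies by at least $1$ inside $[-100,100]^2$. By (‡), (E1) holds. For (T2), let $h$ be the $Y$-coordinate of the endpoint nearer to the point $X=Y=0$.

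There are two moves. They translate a placement along its own axis, in either direction, by a vector of sup-norm $5$ in the coordinates $(U,V)$. We restrict them to the placements that they send into $\mathcal F(R)$. The vector depends only on the direction of the placement, so the moves preserve $m$, and (T1) holds.

Let $B$ be the earliest body of $\mathcal G(I)$. Its axis has a point $q\in[-1,1]^2$, and it reaches the boundary of $[-100,100]^2$ at a point $q'$. By (‡), one coordinate of $q'$, say $U$, equals $100$, and the other lies in $[-1.01,1.01]$. So the axis has slope at most $0.03$ in absolute value. By (‡) again, its continuation from $q'$ through $q$ ends at a point of $[-2,2]^2$.

Slide $B$ towards that endpoint. The new axis contains $q$ and a point with $U\le-4$, and it ends in $[-7,7]^2$. So the new placement lies in $\mathcal F(R)$.

A rod has parallel sides, and the distance slid is much larger than $w$ and much smaller than $1$. Hence the new placement is contained in the union of $B$ and the $2w$-neighbourhood of the segment joining the old and new endpoints. The sides of $R$ are at least $cLw$, so any early body meeting this neighbourhood has an axis point in $[-8,8]^2$. It therefore belongs to $\mathcal G(I^+)$. The placement $B$ itself is available at time $\tau(I^+)\le\tau(I)$. So the new placement is available at that time.

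This proves (E2), and Proposition 3.1 gives a contradiction. ∎

### 5.2. Proof of Proposition 2.4

Let $n\in[w^{-\gamma},2w^{-\gamma}]$ be a power of two. Divide the good bodies into consecutive groups of $n+1$. There are at least $c\theta_6w^{-1+2\varepsilon}$ groups. By Lemma 5.1 and Proposition 5.2, the pair $(W^-,W^+)$ is constant on all but $O(\theta_7/w)$ of them, where "no wall" counts as a value.

So there is a group $A_0,\dots,A_n$ with constant walls whose lines, now denoted $\ell_0,\dots,\ell_n$, satisfy
$$\eta:=\|\ell_n-\ell_0\|\le Cnw^{1-2\varepsilon}.$$
By (5.1) and (2.1), these lines form a $(\gamma/2,\delta(\gamma/2))$-chain. Let $\mathcal G([i,j])$ consist of the early bodies of the stack from $A_i$ to $A_j$ inclusive. This is a filling.

*Step 1: the obstacles.* Let $G$ be the region between $F(A_0)$ and $F(A_n)$. On each side it is closed by the axis of the wall, or by a vertical segment at the end of $J$ if there is no wall.

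An early axis can leave $G$ only through such a vertical segment. Suppose it has a point in the interior of $G$ with $|x|\le\frac12+8\nu$. It then stays in $G$ over an $x$-interval of length at least $2\nu$. So its line is within $C\eta/\nu\le\theta_6$ of $\ell_0$, and its span overlaps that of $F(A_0)$ by at least $\nu$. Since $A_0$ is good, the body belongs to the stack.

Define a half-plane $H^+$ as follows. If $W^+$ exists and meets $\ell_0$ at an abscissa at most $\frac12+6\nu$, let $H^+$ be bounded by the long side of $W^+$ that faces the stack, and contain the middle of the stack. Otherwise let $H^+=\{x\le\frac12+5\nu\}$. Define $H^-$ symmetrically. The boundaries of these half-planes make angles at least $c\theta_6$ with $\ell_0$. They pass from $\ell_0$ to $\ell_n$ over an $x$-distance $O(\eta/\theta_6)=o(\nu)$.

The axis of a wall meets both $\ell_0$ and $\ell_n$. So in the inner strip between $\ell_0+10w$ and $\ell_n-10w$ over $J'$, the wall coincides with an infinite slab of width $w$. For placements contained in this inner strip, we conclude:

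* (i) a body of the stack lies in $H^-\cap H^+$;
* (ii) a placement in the interior of $H^-\cap H^+$ meets no early body outside the stack.

For (ii), note that a body meeting the placement has an axis point within $w/2$ of it, and this point lies in the interior of $G$ with $|x|\le\frac12+8\nu$.

From a fixed list of $O(w^{-20})$ half-planes, choose $\widehat H^\pm$ so that, in the disc of radius $5$, $\widehat H^\pm$ lies in the interior of $H^\pm$ and $H^\pm$ lies within $w^9$ of $\widehat H^\pm$. The trap will depend only on the frame and on $\widehat H^\pm$.

*Step 2: rotation creates room.* Describe a placement by the line through $(0,y)$ with direction $\varphi$, and the position $t$ of its centre along that line. Then $m=\cos\varphi\,dy\,d\varphi\,dt$.

Let $a$ be the distance from $(0,y)$ to $\partial\widehat H^+$, and let $\omega$ be the angle from the axis to the outer normal. For the lines considered here, $\cos\omega\ge c\theta_6$ and $a\sec\omega\ge\frac14$. The support function of $K$ in direction $\omega$ is $\frac12\cos\omega+k(\omega)$. The maximum defining it is attained within $2w$ of the tip, so $|k|\le2w$ and $k$ is $2w$-Lipschitz. The placement lies in $\widehat H^+$ exactly when
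$$t\le(a-k(\omega))\sec\omega-\tfrac12 .$$
Take the second difference of the right side in $\varphi$, with a step $s$ such that $s/w\to\infty$ and $s=o(\theta_6)$. Since $\sec''\ge\sec^3$, this second difference is at least $(s^2/8-Cws)\sec^2\omega\ge s^2/10$.

The same calculation applies on the left. Let $\sigma(y,\varphi)$ be the upper bound for $t$ minus the lower bound. Then
$$\sigma(y,\varphi+s)+\sigma(y,\varphi-s)\ge2\sigma(y,\varphi)+s^2/5. \tag{5.2}$$

*Step 3: the trap.* Let $(I,R)$ be an interior cell, and use the levels of Section 4. By (5.1), $g$ is positive on $J'$ and varies there by a factor at most $Cw^{-3\varepsilon}$. So if a line has bounded levels at $\pm\frac12$, its level changes by $o(1)$ over distances $O(\nu)$ from these points.

Let $\mathcal Q$ be the set of lines with levels in $[-1,1]$ at $\pm\frac12$. Let $\mathcal T$ consist of the placements on these lines that lie within $w^9$ of both $\widehat H^-$ and $\widehat H^+$. By (i), $\mathcal G(I)\subset\mathcal T$. On a given line, the positions of $\mathcal T$ form an interval of length at most $(\sigma+w^8)_+$.

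Put $s=10\min\{g(-\frac12),g(\frac12)\}$, so that $cLw\le s\le C\eta$. Rotate the lines of $\mathcal Q$ by $\pm s$ about their points at $x=0$. At the end where $g$ is smaller, the level changes by $5+o(1)$ in absolute value. At the other end it changes in the opposite direction, by at most $5+o(1)$. So the two rotated copies of $\mathcal Q$ are disjoint. Each rotated line has levels in $[-7,7]$ over $J'$, and its levels at $\pm\frac12$ differ by more than $2$.

Let $\mathcal F(R)$ consist of the placements on the rotated lines that lie in $\widehat H^-\cap\widehat H^+$. Each of them crosses the axis of some $A_i$, so (E1) holds. By (ii), an early body meeting one of them belongs to the stack. It has an axis point at level in $[-8,8]$, so by (5.1) it belongs to $\mathcal G(I^+)$. Hence $\mathcal F(R)\subset\mathcal A_{\tau(I^+)}$.

By (5.2),
$$\sigma(y,\varphi+s)_++\sigma(y,\varphi-s)_+\ \ge\ \big(2\sigma(y,\varphi)+s^2/5\big)_+\ \ge\ \big(\sigma(y,\varphi)+w^8\big)_+ .$$
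Integrating over $\mathcal Q$ gives $m(\mathcal T)\le2m(\mathcal F(R))$.

Moreover, the line of the middle body $A_i$, $i\in I$, has $\sigma\ge-w^8$. The function $\sigma$ is Lipschitz with constant $C/\theta_6^2\le1/w$. So the middle expression above is at least $w^2$ on a $w^4$-neighbourhood of that line. This gives $m(\mathcal F(R))\ge w^{15}$.

Take a single move from $\mathcal T$ into $\mathcal F(R)$. It satisfies (T1), and (E2) holds for every interior cell, whether or not $\mathcal G(I)$ is empty. The chain therefore escapes one of $O(w^{-70})$ deterministic traps, contradicting Proposition 3.1. ∎
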